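\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}

\title{Large signed sums: the averaging bound is asymptotically exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long a signed sum $\pm u_1\pm\ldots\pm u_n$ can be guaranteed for $n$ unit vectors in $\R^d$? Averaging over directions gives the length $\mu_d n$, where $\mu_d$ is the mean of $|x_1|$ on the unit sphere. We prove that in every fixed dimension the answer is $\mu_d n+o(1)$. The additive error lies between constant multiples of $n^{-1/(d-1)}$ and $n^{-1/(10d)}$. For $d\geq5$, the best previous error term was $O(n^{1/2-3/(2d-2)})$, which is optimal for two-sided approximation of the ball by zonotopes.

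It follows that for $d\geq 8$, extremal systems are much less evenly distributed than random ones. We also determine the $\ell_p$-polarization constants of the sphere for $0<p<2$, and the logarithm of the linear polarization constants of $\R^d$, up to an additive error $n^{o(1)}$. Nearly sharp estimates are given for the mean width of zonotopes contained in the ball. Finally, we show that the root systems $D_4$, $E_6$, $E_7$ and $E_8$ are the unique extremizers of their dimension and size.
\end{abstract}

\maketitle

\section{History and results}

Classical vector balancing looks for signs which make a sum of unit vectors short. The opposite task, to make the sum long, arises in the study of circumradii of Minkowski sums~\cite{BFGK18} and of polarization problems~\cite{AN19,AG25}. Ambrus and Gonz\'alez Merino~\cite{AGM21} put it in the following framework.

\begin{defi}
For $1\leq k\leq n$, let $c(d,n,k)$ be the minimum, over all multisets $\om_n=\{u_1,\ldots,u_n\}\subset S^{d-1}$, of the greatest Euclidean norm of a signed sum of $k$ members of $\om_n$.
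\end{defi}

We are mainly concerned with $k=n$. Exchanging two maxima shows that
\begin{equation}\label{U}
\max_{\eps\in\{\pm1\}^n}\Big|\sum_{i=1}^n\eps_iu_i\Big|=\max_{x\in S^{d-1}}U(x),\qquad\text{where}\quad U(x)=\sum_{i=1}^n|\la x,u_i\ra|.
\end{equation}
Let $\sigma$ be the uniform probability measure on $S^{d-1}$. Integrating $U$ gives the {\em averaging bound} of~\cite{AN19,AGM21}:
\begin{equation}\label{avg}
c(d,n,n)\geq\mu_dn,\qquad\text{where}\quad\mu_d=\int|x_1|\dd\sigma(x)=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\,.
\end{equation}

Few exact values are known. In the plane, $c(2,n,n)=1/\sin\frac{\pi}{2n}$, see~\cite{AN19}. The conjecture $c(d,d+1,d+1)=\sqrt{d+2}$, stated in~\cite{AN19,AGM21}, was recently proved by Pinasco~\cite{P26} and by Jiang, Lim and Parvatikar~\cite{JLP26}. The latter authors show that $c(d,n,n)=\sqrt{2n-d}$ for $d\leq n\leq3d/2$, and they single out the range $n>3d/2$ as the main remaining question. Here we treat large $n$. Throughout, $d\geq3$ is fixed. The letter $C$ denotes constants depending only on $d$, and $X\lesssim Y$ means $X\leq CY$.

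The function $U$ is the support function of the zonotope $\sum[-u_i,u_i]$. Upper bounds on $c(d,n,n)$ therefore follow from approximating the ball by zonotopes, a problem which goes back to Betke and McMullen~\cite{BM83}. Bourgain, Lindenstrauss and Milman~\cite{BLM89} proved that every $\om_n$ satisfies
\begin{equation}\label{blm}
\max_{x\in S^{d-1}}|U(x)-\mu_dn|\gtrsim n^{\frac12-\frac3{2(d-1)}}.
\end{equation}
This order was attained up to a logarithmic factor by Bourgain and Lindenstrauss~\cite{BL93}, and up to a constant by Matou\v{s}ek~\cite{M96} for $d\geq5$. Siegel~\cite{S23} removed the logarithm for $d=3,4$, using segments of unequal lengths. These results give the best upper estimates for $c(d,n,n)-\mu_dn$ that we are aware of, and in high dimensions they are not much smaller than $\sqrt n$. By~\eqref{blm}, no argument which bounds $U$ from both sides can do better. Our main result is that the difference in fact tends to zero.

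\begin{theorem}\label{thm_main}
For every $d\geq3$ and $n\geq1$,
\begin{equation}\label{main}
n^{-\frac1{d-1}}\lesssim c(d,n,n)-\mu_dn\lesssim n^{-\frac1{10d}}.
\end{equation}
Moreover, $c(d,n,k)=\mu_dn+o(1)$ whenever $n\to\infty$ and $n-k=o(\sqrt n)$.
\end{theorem}

The exact exponent in~\eqref{main} remains open. The upper bound improves on the earlier ones for all $d\geq4$, while for $d=3$ the estimate of~\cite{BL93} is stronger.

One might expect extremal systems to be very evenly spread. Theorem~\ref{thm_main} implies the contrary. Write $\pm\om_n$ for the multiset $\{\pm u_1,\ldots,\pm u_n\}$.

\begin{corollary}\label{cor}
If $\om_n$ attains $c(d,n,n)$, then some spherical cap $\Gamma$ satisfies
\[
\big|\#(\pm\om_n\cap\Gamma)-2n\,\sigma(\Gamma)\big|\gtrsim n^{1-\frac3{d-1}}.
\]
\end{corollary}

For independent random points, the largest such deviation is typically of order $\sqrt n$. This is smaller by a power of $n$ as soon as $d\geq8$.

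We reach Theorem~\ref{thm_main} through a result on products of linear forms. Put $\lambda_d=\int\log|x_1|\dd\sigma$ and $\mu_{d,p}=\int|x_1|^p\dd\sigma$.

\begin{theorem}\label{thm_prod}
For $n\geq3$, let $K_n=\exp(C\sqrt{\log n\log\log n})$, with a suitable $C$. There exist $u_1,\ldots,u_n\in S^{d-1}$ such that for every $x\in S^{d-1}$,
\begin{equation}\label{prod}
\prod_{i=1}^n|\la x,u_i\ra|\leq\exp(\lambda_dn+K_n).
\end{equation}
For every $0<p<2$, the same vectors satisfy
\begin{equation}\label{lp}
\sum_{i=1}^n|\la x,u_i\ra|^p\leq\mu_{d,p}\,n+C_{d,p}K_n.
\end{equation}
\end{theorem}

By averaging, the main terms cannot be decreased. Thus~\eqref{lp} determines the $\ell_p$-polarization constants, whose order of magnitude was found by Ambrus and Nietert~\cite{AN19}, up to an additive $n^{o(1)}$. Likewise, \eqref{prod} shows that the $n$th linear polarization constant of $\R^d$ equals $\exp(-\lambda_dn+O(K_n))$. Its exponential rate is due to Garc\'ia-V\'azquez and Villa~\cite{GV99}, see also~\cite{PR04}.

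Next, we allow generators of arbitrary lengths. Let $w(d,n)$ be the largest mean width of a sum of at most $n$ segments contained in the unit ball. This is a one-sided form of the Betke--McMullen problem; see~\cite{JL23} for related isoperimetric questions. Two-sided approximation gives $2-w(d,n)\lesssim n^{-1/2-3/(2d-2)}$. In high dimensions, the true exponent is almost twice as large.

\begin{theorem}\label{thm_zon}
For every $d\geq3$ and $n\geq1$,
\[
n^{-1-\frac1{d-1}}\lesssim2-w(d,n)\lesssim n^{-1-\frac1d}.
\]
\end{theorem}

Finally, the inequality behind our lower bounds is sharp in some exceptional cases. To our knowledge, these are the first exact values with $d\geq3$ and $n>3d/2$.

\begin{theorem}\label{thm_roots}
We have
\begin{align*}
c(4,12,12)&=\sqrt{28},& c(6,36,36)&=\sqrt{156},\\
c(7,63,63)&=\sqrt{399},& c(8,120,120)&=\sqrt{1240}.
\end{align*}
These values are attained if and only if $\pm\om_n$ is similar to the root system $D_4$, $E_6$, $E_7$ or $E_8$, respectively.
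\end{theorem}

Root systems are also extremal in the strong polarization problem, as shown by Mart\'inez and Ortega-Moreno~\cite{MO26}.

Let us outline the main construction. We take a generalized arithmetic progression of high rank in $\R^d$, with multiplicities which make its Fourier transform nonnegative. High frequencies can then only decrease the product in~\eqref{prod}, and their average effect is small. Low frequencies are made isotropic by using a few rotated copies. After normalization we obtain unit vectors with $\max U\leq\mu_dn+n^{o(1)}$. The remaining excess is removed by moving the points slightly along a smooth vector field.

\section{Small products of linear forms}

For a finite multiset $A\subset\R^d\setminus\{0\}$, define its logarithmic potential and its {\em defect} by
\[
L_A(x)=\sum_{v\in A}\log|\la x,v\ra|,\qquad\df(A)=\max_{S^{d-1}}L_A-\int L_A\dd\sigma.
\]
The defect is subadditive under unions of multisets, and does not change when the vectors are rescaled individually. So~\eqref{prod} asks for $n$ nonzero vectors with defect at most $K_n$. We will use the identity
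\begin{equation}\label{frullani}
\tfrac12\log(y^2+\eta^2)=\log\eta+\int_0^\infty(1-\cos sy)\,e^{-\eta s}\,\frac{\mathrm ds}s\qquad(\eta>0),
\end{equation}
which is checked by differentiating in $y$.

Two known ingredients are needed. The first is due to Belov and Konyagin~\cite{BK96}; we include a proof for completeness. Polynomials of this kind have long been used to construct small products on the unit circle in the Erd\H{o}s--Szekeres problem, see Odlyzko~\cite{O82}.

\begin{lemma}[Belov, Konyagin]\label{lem_bk}
For every sufficiently large integer $R$, there is a nonnegative trigonometric polynomial $F(\theta)=\sum_{|j|\leq R}f_je^{ij\theta}$ with integer coefficients such that $0\leq f_j=f_{-j}\leq f_0\leq101\log^3R$ and $F(0)\geq R$.
\end{lemma}

\begin{proof}
Consider
\[
g(\phi)=\sum_{a=0}^{R-1}\frac{\sin(2a+1)\phi}{2a+1}=\int_0^\phi\frac{\sin2Rt}{2\sin t}\dd t.
\]
On $[0,\frac\pi2]$, the half-waves of the integrand have alternating signs and decreasing areas. Hence $g\geq g(\pi/R)$ on $I=[\frac\pi{2R},\frac\pi2]$. As $R\to\infty$, $g(\pi/R)$ tends to $\frac12\int_0^{2\pi}\frac{\sin t}t\dd t>0.7$, so $g\geq\frac12$ on $I$.

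Let $r=\lceil100\log^3R\rceil$. Choose $a_1,\ldots,a_r\in\{0,\ldots,R-1\}$ independently, with probabilities proportional to $1/(2a+1)$, and put $G(\phi)=\sum_l\sin(2a_l+1)\phi$. For $\phi\in I$, the mean of $G(\phi)$ is at least $r/(2\log R)$. By Hoeffding's inequality, $G(\phi)<r/(4\log R)$ has probability at most $R^{-3}$. We apply this on an $R^{-2}$-net of $I$ and use $|G'|\leq2Rr$. For some choice of the $a_l$, it follows that $G\geq2$ on $I$. On $[0,\frac\pi{2R}]$, each term of $G$ is nonnegative. Therefore
\[
F(\theta)=\frac{G(\theta/2)}{\sin(\theta/2)}=\sum_{l=1}^r\sum_{|j|\leq a_l}e^{ij\theta}
\]
is nonnegative. Also, $f_0=r$ and $F(0)=\sum_l(2a_l+1)\geq\frac{2R}\pi G(\frac\pi{2R})\geq R$.
\end{proof}

The second ingredient is the existence of equal-weight designs of polynomial size in the rotation group. It is a special case of the results of Kane~\cite{K15} on connected homogeneous spaces, and of Etayo, Marzo and Ortega-Cerd\`a~\cite{EMO18} on compact connected algebraic manifolds.

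\begin{proposition}[\cite{K15,EMO18}]\label{prop_design}
For every integer $t\geq2$ there are $g_1,\ldots,g_P\in SO(d)$, with $P\leq t^C$, such that the average over $g_1,\ldots,g_P$ of any polynomial of degree at most $t$ in the matrix entries equals its Haar average.
\end{proposition}

Fix $R$ and $F$ as in Lemma~\ref{lem_bk}, and write $b=F(0)$. For large $R$ we have $f_0<R\leq b\leq R^2$.

\begin{lemma}\label{lem_block}
For every integer $1\leq m\leq R$, there is a multiset $A_m\subset\R^d\setminus\{0\}$ with
\[
b^{m-1}\leq\#A_m\leq R^Cb^m\qquad\text{and}\qquad\df(A_m)\leq R^C(3f_0)^m.
\]
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_m$ be independent standard Gaussian vectors in $\R^d$. Let $W$ consist of the vectors $j_1z_1+\ldots+j_mz_m$, taken with multiplicities $f_{j_1}\cdots f_{j_m}$. Then $W$ has $N=b^m$ members, and
\begin{equation}\label{pos}
\Phi(\xi):=\sum_{v\in W}\cos\la\xi,v\ra=\prod_{i=1}^mF(\la\xi,z_i\ra)\geq0.
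\end{equation}
Let $W'$ be obtained from $W$ by deleting the $f_0^m$ members with $j_1=\ldots=j_m=0$. Almost surely, $0\notin W'$.

For $|\xi|\geq1$, we have
\[
\mathbb E\,\Phi(\xi)=\Big(\sum_jf_je^{-j^2|\xi|^2/2}\Big)^m\leq(3f_0)^m.
\]
For $v\in W'$ and $|x|=1$, the variable $\la x,v\ra$ is Gaussian with variance at least $1$, so its density is at most $1$. Note also that $\int_\R\frac12\log(1+N^{-2}y^{-2})\dd y=\pi/N$. By Markov's inequality, each of the following three estimates fails with probability at most $1/4$:
\begin{align}
\max_{v\in W}|v|&\leq4Rm\sqrt d,\label{e1}\\
\int\!\!\int_1^\infty\Phi(sx)\,e^{-s/N}\,\frac{\mathrm ds}s\dd\sigma(x)&\leq4(3f_0)^m(1+\log N),\label{e2}\\
\sum_{v\in W'}\int\tfrac12\log\big(1+N^{-2}\la x,v\ra^{-2}\big)\dd\sigma(x)&\leq4\pi.\label{e3}
\end{align}
Fix $z_1,\ldots,z_m$ for which all three hold and $0\notin W'$.

Apply Proposition~\ref{prop_design} with $t=\lceil30Rm\sqrt d\rceil$, so that $P\leq R^C$. Let $A=A_m$ be the union of $g_1W',\ldots,g_PW'$. Its cardinality $P(b^m-f_0^m)$ lies in the required range. By~\eqref{frullani},
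\[
L_A(x)\leq\widetilde L(x):=\sum_{v\in A}\tfrac12\log\big(\la x,v\ra^2+N^{-2}\big)=\mathrm{const}+I(x)-J(x),
\]
where
\[
I(x)=\int_0^1\sum_{v\in A}\big(1-\cos s\la x,v\ra\big)e^{-s/N}\,\frac{\mathrm ds}s,\qquad
J(x)=\sum_{l=1}^P\int_1^\infty\Phi(sg_l^{-1}x)\,e^{-s/N}\,\frac{\mathrm ds}s.
\]

If we replace the cosine in $I$ by its Taylor polynomial of degree $t$, then the design property makes the result constant on $S^{d-1}$. By~\eqref{e1}, this replacement causes an error of at most
\[
PN\frac{(4Rm\sqrt d)^{t+1}}{(t+1)!}\leq PNe^{-t-1}\leq P.
\]
Thus $I$ oscillates by at most $2P$ on the sphere. By~\eqref{pos}, $J\geq0$ everywhere. Consequently,
\[
\df(A)\leq\max\widetilde L-\int\widetilde L\dd\sigma+\int(\widetilde L-L_A)\dd\sigma\leq2P+\int J\dd\sigma+\int(\widetilde L-L_A)\dd\sigma.
\]
By~\eqref{e2} and~\eqref{e3}, this is $\lesssim P(3f_0)^m\log N$. Since $\log N\leq2R\log R$, the lemma follows.
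\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_prod}, inequality~\eqref{prod}]
We may assume that $n$ is large. Take
\[
R=\big\lceil\exp\sqrt{\log n\log\log n}\,\big\rceil,\qquad M=\lceil\log n/\log b\rceil\leq R.
\]
We build a multiset of size $n$ greedily. Take as many copies of $A_M$ as fit, then as many copies of $A_{M-1}$ as fit, and so on. Since $n\leq b^M$, each block is used at most $R^Cb^2$ times. At most $R^Cb$ places remain, and we fill them with arbitrary unit vectors, each of which has defect $|\lambda_d|$. By subadditivity, the total defect is at most
\[
R^C(3f_0)^M\leq\exp(C\log R+CM\log\log R)\leq K_n.\qedhere
\]
\end{proof}

\section{From products to signed sums}

In this section, $u_1,\ldots,u_n$ are unit vectors satisfying~\eqref{prod}, and $K=K_n$. For a function $\Psi$ on the sphere, put
\[
\D(\Psi)=\sum_{i=1}^n\Psi(u_i)-n\int\Psi\dd\sigma.
\]
For $\xi\in\R^d\setminus\{0\}$, let
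\[
\tau(\xi)=K-\D\big(\log|\la\xi,\cdot\ra|\big).
\]
This function is even and homogeneous of degree $0$, and its mean on the sphere is $K$. Inequality~\eqref{prod} says exactly that $\tau\geq0$. We are going to express all other quantities through $\tau$.

Let $q(\xi)$ be the probability density on $\R^d$ proportional to $(1+|\xi|^2)^{-(d+1)/2}$. Its one-dimensional marginals are standard Cauchy. A standard Cauchy variable $X$ satisfies $\mathbb E\log|y+X|=\frac12\log(1+y^2)$, by Poisson's formula for the half-plane. Hence, for $|u|=1$,
\[
\tfrac12\log(1+s^2\la x,u\ra^2)=\int\log|\la\xi,u\ra|\,q(\xi-sx)\dd\xi.
\]
Define $T(y)=\int\tau(\xi)q(\xi-y)\dd\xi$ for $y\in\R^d$. Then $T$ is even and nonnegative, $T(0)=K$, and
\begin{equation}\label{cauchy}
\D\big(\tfrac12\log(1+s^2\la x,\cdot\ra^2)\big)=K-T(sx).
\end{equation}
In particular, $K-T(sx)$ has mean zero over $x\in S^{d-1}$.

For every multi-index $\alpha$, we have $|\partial^\alpha q|\leq C_\alpha q$. Moreover, $q(\xi-y)\lesssim(1+|y|)^{d+1}q(\xi)$. As $\tau\geq0$, it follows that $T$ is smooth and
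\begin{equation}\label{Tder}
|\partial^\alpha T(y)|\leq C_\alpha K(1+|y|)^{d+1}.
\end{equation}
Since $\nabla T(0)=0$, this also gives
\begin{equation}\label{Tsmall}
\big|\partial_x^\alpha\big(K-T(sx)\big)\big|\leq C_\alpha Ks^2\qquad(0\leq s\leq1,\ |x|\leq2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_prod}, inequality~\eqref{lp}]
For $0<p<2$, scaling shows that
\[
|y|^p=c_p\int_0^\infty\tfrac12\log(1+s^2y^2)\,s^{-1-p}\dd s
\]
with some $c_p>0$; in particular, $c_1=2/\pi$. By~\eqref{cauchy},
\begin{equation}\label{rep}
\sum_{i=1}^n|\la x,u_i\ra|^p=\mu_{d,p}\,n+c_p\int_0^\infty\big(K-T(sx)\big)s^{-1-p}\dd s\qquad(x\in S^{d-1}),
\end{equation}
and the integral converges absolutely. Now use~\eqref{Tsmall} for $s\leq1$, and $T\geq0$ for $s\geq1$.
\end{proof}

We have obtained $c(d,n,n)\leq\mu_dn+n^{o(1)}$. To go further, take a parameter $\Lambda\geq1$ and split~\eqref{rep}, with $p=1$, as
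\begin{equation}\label{split}
U(x)=\mu_dn+H(x)+\frac2\pi\Big(\frac K\Lambda-E(x)\Big),
\end{equation}
where
\[
H(x)=\frac2\pi\int_0^\Lambda\big(K-T(sx)\big)\frac{\mathrm ds}{s^2},\qquad E(x)=\int_\Lambda^\infty T(sx)\frac{\mathrm ds}{s^2}\geq0.
\]
The function $H$ is smooth and even, and has mean zero on the sphere. By~\eqref{Tder} and~\eqref{Tsmall},
\begin{equation}\label{Hder}
\|H\|_{C^j(S^{d-1})}\leq C_jK\Lambda^{d+j}.
\end{equation}
We first find a motion which would cancel $H$ to first order if the points were uniformly distributed.

\begin{lemma}\label{lem_field}
There is a smooth odd tangent vector field $V$ on $S^{d-1}$ with $\|V\|_{C^{d+3}}\lesssim K\Lambda^{3d+3}$ and
\[
\int\sgn\la x,u\ra\,\la x,V(u)\ra\dd\sigma(u)=-H(x)\qquad(x\in S^{d-1}).
\]
\end{lemma}

\begin{proof}
The cosine transform $Y\mapsto\int|\la\cdot,u\ra|Y(u)\dd\sigma(u)$ multiplies spherical harmonics of even degree $l\geq2$ by a number $m_l$ with $|m_l|\gtrsim l^{-(d+2)/2}$, see e.g.\ \cite[Section~3.4]{G96}. Expand $H=\sum H_l$ into harmonics of even degrees $l\geq2$, and set
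\[
\phi=-\sum_l\frac{H_l}{m_l\,l(l+d-2)},\qquad V=\nabla\phi,
\]
where $\nabla$ is the spherical gradient. Then $\Delta\phi=\sum H_l/m_l$. By Green's formula, the integral in the statement equals $-\int|\la x,u\ra|\Delta\phi(u)\dd\sigma(u)=-H(x)$.

The multipliers taking $H$ to $\phi$ are $O(l^{d/2-1})$. Write $\|\cdot\|_{(r)}$ for the $L^2$-Sobolev norm of order $r$. The sphere has dimension less than $d$, so the Sobolev embedding and~\eqref{Hder} give
\[
\|V\|_{C^{d+3}}\lesssim\|\phi\|_{(d+4+d/2)}\lesssim\|H\|_{(2d+3)}\lesssim K\Lambda^{3d+3}.\qedhere
\]
\end{proof}

Our points may be badly distributed near some hyperplanes $x^\perp$. The next lemma shows that this happens only if $E(x)$ is large, in which case~\eqref{split} leaves room for the resulting error.

\begin{lemma}\label{lem_equi}
Let $\rho$ be a smooth function on $\R$ with compactly supported derivative, and let $G$ be a smooth function supported in $\{v\in\R^d:1\leq|v|\leq2\}$. Let $x\in S^{d-1}$ and $0<\delta\leq1$, and assume that $f(v)=G(v)\rho(\la x,v\ra/\delta)$ is even. Then $\Psi(u)=\int_1^2f(tu)\,\mathrm dt/t$ satisfies
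\[
|\D(\Psi)|\leq C_{d,\rho}\,\delta^{-1}\|G\|_{C^{d+3}}\big(K\Lambda^d+E(x)\big).
\]
\end{lemma}

\begin{proof}
Write $f(v)=\int\check f(\xi)\cos\la\xi,v\ra\dd\xi$ with a real even Schwartz function $\check f$. Since $\int\check f=f(0)=0$, identity~\eqref{frullani} yields
\[
\int_0^\infty f(tu)\,e^{-\eta t}\,\frac{\mathrm dt}t=-\int\check f(\xi)\,\tfrac12\log\big(\la\xi,u\ra^2+\eta^2\big)\dd\xi.
\]
Letting $\eta\to0$, we get $\Psi(u)=-\int\check f(\xi)\log|\la\xi,u\ra|\dd\xi$. Using $\int\check f=0$ again,
\begin{equation}\label{Dpsi}
\D(\Psi)=\int\check f(\xi)\tau(\xi)\dd\xi.
\end{equation}

Choose coordinates $v=(v_1,v')$ in which $x$ is the first basis vector. Derivatives in $v'$ fall only on $G$. The derivatives of $\rho(v_1/\delta)$ are supported in a slab of width $O(\delta)$. Hence $\|\partial_{v_1}^j\partial_{v'}^\alpha f\|_{L^1}\leq C_{d,\rho}\,\delta^{-1}\|G\|_{C^{d+3}}$ for $j\leq2$ and $|\alpha|\leq d+1$, and so
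\[
|\check f(\xi)|\leq C_{d,\rho}\,\delta^{-1}\|G\|_{C^{d+3}}\,(1+|\xi_1|)^{-2}(1+|\xi'|)^{-d-1}.
\]
On the other hand, for $\xi_1\geq0$ we have
\[
(1+\xi_1)^{-2}(1+|\xi'|)^{-d-1}\lesssim\int_{\xi_1+1}^{\xi_1+2}q(\xi-sx)\frac{\mathrm ds}{s^2}\leq\int_1^\infty q(\xi-sx)\frac{\mathrm ds}{s^2}.
\]
Since $\tau$ is even and nonnegative, \eqref{Dpsi} implies that
\[
|\D(\Psi)|\leq C_{d,\rho}\,\delta^{-1}\|G\|_{C^{d+3}}\int_1^\infty T(sx)\frac{\mathrm ds}{s^2}.
\]
By~\eqref{Tder}, the last integral is at most $CK\Lambda^d+E(x)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_main}]
We may assume that $n$ is large. Set
\[
\Lambda=n^{1/(7d+8)},\qquad\delta=\Lambda^{-3d-4},\qquad B=CK\Lambda^{3d+3},
\]
where $C$ is chosen so that the field of Lemma~\ref{lem_field} satisfies $|V|\leq B$ and $\|V\|_{C^{d+3}}\leq B$. As $K=n^{o(1)}$,
\begin{equation}\label{param}
B\delta\lesssim\frac K\Lambda\qquad\text{and}\qquad\frac B{n\delta}\lesssim\frac K{\Lambda^{d+1}}=o(1).
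\end{equation}
Let $u_i'$ be the unit vector in the direction of $u_i+V(u_i)/n$. The latter vector has norm at least $1$, because $V$ is tangent. Hence $|\la x,u_i'\ra|\leq|\la x,u_i+V(u_i)/n\ra|$.

Fix smooth functions $\rho,\varphi,\chi$ on $\R$ with the following properties.
\begin{itemize}
\item $\rho$ is odd, $|\rho|\leq1$, and $\rho=1$ on $[1,\infty)$.
\item $\varphi$ is even, $0\leq\varphi\leq1$, $\varphi=1$ on $[-1,1]$, and $\varphi=0$ outside $[-2,2]$.
\item $\chi\geq0$ is supported in $[1,2]$, and $\int\chi(t)\,\mathrm dt/t=1$.
\end{itemize}
By~\eqref{param}, $B/n\leq\delta/2$. For $y\in\R$, $|z|\leq B/n$ and $t\in[1,2]$, we claim that
\[
|y+z|-|y|\leq z\,\rho(ty/\delta)+\frac{2B}n\,\varphi(ty/\delta).
\]
Indeed, if $|ty|\geq\delta$, then $|y|\geq|z|$, so the left side equals $z\sgn y=z\rho(ty/\delta)$. Otherwise, the right side is at least $B/n$.

Fix $x\in S^{d-1}$. Averaging the claim over $t$, we obtain
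\[
|\la x,u_i'\ra|\leq|\la x,u_i\ra|+\frac1n\Psi(u_i),
\]
where
\[
\Psi(u)=\int_1^2\Big(\la x,V(u)\ra\,\rho\big(t\la x,u\ra/\delta\big)+2B\,\varphi\big(t\la x,u\ra/\delta\big)\Big)\chi(t)\frac{\mathrm dt}t.
\]
We have $|\Psi|\leq3B$. Moreover, $\Psi(u)=\sgn\la x,u\ra\,\la x,V(u)\ra$ outside the zone $|\la x,u\ra|\leq2\delta$, which has measure $O(\delta)$. Lemma~\ref{lem_field} therefore gives
\[
\int\Psi\dd\sigma\leq-H(x)+CB\delta.
\]
Next, apply Lemma~\ref{lem_equi} to $\rho$ with $G(v)=\chi(|v|)\la x,V(v/|v|)\ra$, and to $\varphi$ with $G(v)=2B\chi(|v|)$. In both cases $f$ is even, and so
\[
|\D(\Psi)|\lesssim\frac B\delta\big(K\Lambda^d+E(x)\big).
\]
Combining these estimates with~\eqref{split} and~\eqref{param},
\begin{align*}
\sum_{i=1}^n|\la x,u_i'\ra|&\leq U(x)+\int\Psi\dd\sigma+\frac1n\D(\Psi)\\
&\leq\mu_dn+\frac{CK^2}\Lambda-\Big(\frac2\pi-\frac{CK}{\Lambda^{d+1}}\Big)E(x)\leq\mu_dn+\frac{CK^2}\Lambda.
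\end{align*}
The vectors $u_i'$ and the constants do not depend on $x$. Since $K=n^{o(1)}$ and $7d+8<10d$, the bound follows from~\eqref{U}.
\end{proof}

\section{Lower estimates}

We now let $u_1,\ldots,u_n$ be arbitrary unit vectors, with weights $w_i\geq0$ summing to $1$. Put $t_{ij}=\la u_i,u_j\ra$ and
\[
h(x)=\sum_iw_i|\la x,u_i\ra|,\qquad S(x)=\sum_iw_i\sgn\la x,u_i\ra\,u_i.
\]
As in~\eqref{U}, $|S(x)|\leq\max h$, the maximum being taken on the sphere. Grothendieck's identity $\int\sgn\la x,u_i\ra\sgn\la x,u_j\ra\dd\sigma=\frac2\pi\arcsin t_{ij}$ and its standard analogue for absolute values give
\begin{align}
\int|S|^2\dd\sigma&=\sum_{i,j}w_iw_j\,\kappa(t_{ij}),&\kappa(t)&=\frac2\pi\,t\arcsin t,\label{en1}\\
\int h^2\dd\sigma&=\sum_{i,j}w_iw_j\,\kappa_0(t_{ij}),&\kappa_0(t)&=\frac2{\pi d}\big(t\arcsin t+\sqrt{1-t^2}\big).\label{en2}
\end{align}
We also need Sidelnikov's inequality~\cite{S74}:
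\begin{equation}\label{sid}
\sum_{i,j}w_iw_jt_{ij}^{2m}\geq\gamma_m:=\int x_1^{2m}\dd\sigma.
\end{equation}
It holds because the difference of the two sides is the squared norm of $\sum w_iu_i^{\otimes2m}-\int u^{\otimes2m}\dd\sigma$. The second estimate below is the $L^2$ form of~\eqref{blm}.

\begin{lemma}\label{lem_lower}
We have $\max h-\mu_d\gtrsim n^{-1-\frac1{d-1}}$ and $\int(h-\mu_d)^2\dd\sigma\gtrsim n^{-1-\frac3{d-1}}$.
\end{lemma}

\begin{proof}
The functions $\kappa$ and $\kappa_0$ are power series in $t^2$. For $m\geq1$, their coefficients of $t^{2m}$ are positive, of order $m^{-3/2}$ and $m^{-5/2}$, respectively. If the weighted system is replaced by the measure $\sigma$, then $S(x)=\mu_dx$ and $h=\mu_d$. Thus both series sum to $\mu_d^2$ when $t^{2m}$ is replaced by $\gamma_m$.

The diagonal terms show that the left side of~\eqref{sid} is at least $1/n$, whereas $\gamma_m\lesssim m^{-(d-1)/2}$. So for $m\geq m_0=Cn^{2/(d-1)}$, inequality~\eqref{sid} holds with a surplus of at least $1/(2n)$. Summing over $m$,
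\[
(\max h)^2-\mu_d^2\gtrsim n^{-1}m_0^{-1/2},\qquad\int h^2\dd\sigma-\mu_d^2\gtrsim n^{-1}m_0^{-3/2}.
\]
It remains to note that $\max h\leq1$ and $\int h\dd\sigma=\mu_d$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm_main}]
Lemma~\ref{lem_lower} with $w_i=1/n$ gives the lower bound in~\eqref{main}. A further vector can always be added to a signed sum without shortening it, so $c(d,n,k)\leq c(d,n,n)$. Hence the last assertion will follow from
\begin{equation}\label{subset}
c(d,n,n-j)\geq\mu_dn-Cj^2/n\qquad(0\leq j\leq n/2).
\end{equation}
Let $M$ be the largest norm of a signed sum of $n-j$ members of $\om_n$. By~\eqref{avg}, $M\geq\mu_dn/2$.

Project the successive dyadic subdivisions of the facets of $[-1,1]^d$ radially to the sphere. Call a cell {\em good} if it meets $u_i^\perp$ for at most $j$ indices $i$. The maximal good cells partition the sphere up to a null set. Let $Q$ be one of them, with diameter $r$. Either $Q$ is the image of a whole facet, or its parent meets more than $j$ of the hyperplanes. In both cases we may choose exactly $j$ indices, including all those for which $u_i^\perp$ meets $Q$, such that $|\la x,u_i\ra|\lesssim r$ on $Q$ for each chosen $i$.

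The other $n-j$ linear forms have constant signs on $Q$. Thus $U(x)\leq\la x,v\ra+Cjr$ on $Q$, for some vector $v$ with $|v|\leq M$. The centroid of $Q$ has norm at most $1-r^2/C$. Therefore the mean of $U$ on $Q$ is at most
\[
M-Mr^2/C+Cjr\leq M+C'j^2/M.
\]
Averaging over the cells gives~\eqref{subset}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $Y=U-\mu_dn$ has mean zero, and $Y\leq C$ by Theorem~\ref{thm_main}. Hence $\int|Y|\dd\sigma\leq2C$. By Lemma~\ref{lem_lower}, $\int Y^2\dd\sigma\gtrsim n^{1-3/(d-1)}$, so $|Y(x)|\gtrsim n^{1-3/(d-1)}$ for some $x$. With $\Gamma_t=\{u\in S^{d-1}:\la x,u\ra\geq t\}$, we have
\[
Y(x)=\int_0^1\big(\#(\pm\om_n\cap\Gamma_t)-2n\,\sigma(\Gamma_t)\big)\dd t,
\]
so one of the caps $\Gamma_t$ is as required.
\end{proof}

\section{Generators of arbitrary length}

When multiplicities need not be integers, the ordinary lattice suffices for the positivity argument. For other aspects of lattice zonotopes, see~\cite{BBL18}.

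\begin{proof}[Proof of Theorem~\ref{thm_zon}]
A zonotope contained in the unit ball remains in it after its centre is moved to the origin. Hence $w(d,n)$ is the largest value of $2\int h\dd\sigma/\max h$ over the support functions $h$ of centred zonotopes with at most $n$ generators. The lower bound follows from Lemma~\ref{lem_lower}.

For the upper bound, let $\psi=\psi_0*\psi_0$, where $\psi_0\geq0$ is a nonzero smooth radial function supported in the ball of radius $1/2$. Then $\psi\geq0$ and $\hat\psi(\xi)=\int\psi(v)\cos\la\xi,v\ra\dd v\geq0$. For $R\geq1$, put
\[
h(x)=\sum_{v\in\Z^d}\psi(v/R)\,|\la x,v\ra|.
\]
This sum has at most $(3R)^d$ nonzero terms. By Poisson summation,
\begin{equation}\label{poisson}
\sum_{v\in\Z^d}\psi(v/R)\cos\la\xi,v\ra=R^d\hat\psi(R\xi)+r(\xi),
\end{equation}
where $r(\xi)=R^d\sum_{k\in\Z^d\setminus\{0\}}\hat\psi(R(\xi-2\pi k))$ is even and nonnegative. Since $\hat\psi$ is a Schwartz function, $r$ and its second derivatives are bounded on the unit ball, uniformly in $R$. Using $|y|=\frac2\pi\int_0^\infty(1-\cos sy)s^{-2}\dd s$, we find that for $|x|=1$,
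\[
h(x)=\int\psi(v/R)\,|\la x,v\ra|\dd v+O(1)-\frac2\pi\int_1^\infty r(sx)\frac{\mathrm ds}{s^2}.
\]
The first term is a positive constant times $R^{d+1}$. The last integral is nonnegative, and its mean over $x$ is a constant multiple of $\int_{|\xi|\geq1}r(\xi)|\xi|^{-d-1}\dd\xi$. This is $O(1)$, because $r$ is at most the left side of~\eqref{poisson}, which is $2\pi\Z^d$-periodic with mean $\psi(0)$. Thus $\max h-\int h\dd\sigma\lesssim1$, while $\max h\gtrsim R^{d+1}$ for large $R$. Taking $R=n^{1/d}/3$ finishes the proof.
\end{proof}

\section{Extremality of root systems}

We combine~\eqref{en1} with the linear programming method for energy minimization, as in Cohn and Kumar~\cite{CK07}.

\begin{proof}[Proof of Theorem~\ref{thm_roots}]
Write $\kappa(t)=t^2g(t^2)$. The function $g$ is increasing and strictly convex on $[0,1]$, with $g(\frac14)=\frac23$ and $g(1)=1$. So $\beta=g'(\frac14)$ lies in $(0,\frac49)$, and the tangent line at $\frac14$ gives
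\begin{equation}\label{tangent}
\kappa(t)\geq\Big(\frac23-\frac\beta4\Big)t^2+\beta t^4,
\end{equation}
with equality only for $t\in\{0,\pm\frac12\}$. Both coefficients are positive. We have $\gamma_1=\frac1d$ and $\gamma_2=\frac3{d(d+2)}$, and each of the four pairs $(d,n)$ satisfies $n^2\gamma_2-n=\frac14(n^2\gamma_1-n)$. Use~\eqref{en1} with equal weights, apply~\eqref{tangent} to the off-diagonal terms, and then use~\eqref{sid}. We obtain
\begin{equation}\label{rootbound}
(\max U)^2\geq\sum_{i,j}\kappa(t_{ij})\geq n+\frac23\Big(\frac{n^2}d-n\Big).
\end{equation}
The right side equals $28$, $156$, $399$ and $1240$, respectively.

Suppose that $\pm\om_n$ is the corresponding normalized root system. Then $t_{ij}\in\{0,\pm\frac12\}$ for $i\neq j$, where $\kappa(t)=\frac23t^2$. The Weyl group acts irreducibly, so $\sum_{i,j}t_{ij}^2=n^2/d$. Hence the second inequality in~\eqref{rootbound} is an equality. The Weyl group is also transitive on the chambers, so $|S(x)|$ has the same value on all of them. As $h(x)=\la x,S(x)\ra$, this value is $\max h$, and the first inequality is an equality too.

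Conversely, equality in~\eqref{rootbound} forces $t_{ij}\in\{0,\pm\frac12\}$ for all $i\neq j$. Then the vectors $\pm\sqrt2\,u_i$ are $2n$ distinct roots of a root lattice of rank at most $d$. By the classification of root lattices, for $d=4,6,7,8$ the only such lattice with at least $24,72,126,240$ roots is $D_4,E_6,E_7,E_8$, respectively, and it has exactly that many roots.
\end{proof}

\end{document}
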